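# Optimal Rates and the Limit Experiment for Heavy-Tailed Moving Averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the parameters of a symmetric $\beta$-stable moving average can be estimated from $n$ equidistant observations. For a general class of kernels there are three optimal rates. The stability index and the amplitude of the kernel have rate $\sqrt n$, and the shape of the kernel has rate $n^{1/\beta}$. The point at which the kernel is cut off has rate $\sqrt n$, $\sqrt{n\log n}$ or $n^{1/(1+\beta)}$, according as $\beta>1$, $\beta=1$ or $\beta<1$. A single minimal contrast estimator attains all of these rates. When the cut-off is known or $\beta>1$, we also identify the limit experiment. It is the product of a Gaussian shift and a Poisson mixture of infinite-dimensional shift experiments. As an application we obtain the optimal rates for stable CARMA($p,q$) processes of all orders.

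## 1 Introduction

Inference for moving averages driven by a stable Lévy motion has mostly been built on limit theorems for partial sums of functionals; see e.g. [2, 14]. For kernels with a multi-dimensional parameter, Ljungdahl and Podolskij [12] fit the characteristic function of several consecutive observations and obtain the rate $\sqrt n$ for every coordinate. They note that this is too slow for the drift of an Ornstein–Uhlenbeck process. They leave the optimal rates in the general model open, the obstacle being the lack of a Markov property.

Much more is known for autoregressions with i.i.d. stable noise. There the coefficients can be estimated at rate $n^{1/\beta}$ [4], and Andrews, Calder and Davis [1] found the limit of the likelihood. Their paper is the closest predecessor of ours. It depends on recovering the noise from the data, which is in general impossible for a sampled continuous time model. The difference matters already for stable CARMA processes, where the Whittle estimator is in general inconsistent [5] and there is evidence that the estimator of [6] is too. We know of no published lower bounds or likelihood asymptotics for these processes beyond the Ornstein–Uhlenbeck case.

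The purpose of this paper is to supply such a theory for the model

$$X_t=\int_{\mathbb R}g(t-u)\,\mathrm dL_u,\qquad t\in\mathbb Z, \tag{1.1}$$

where $L$ is a standard symmetric $\beta$-stable Lévy process, $0<\beta<2$, with Lévy measure $c_\beta|x|^{-1-\beta}\mathrm dx$. The answer is geometric. Each jump of $L$ leaves a trace in the sampled sequence, and the possible traces form a cone. A parameter may change the weight carried by this cone, move its boundary, or move the cone itself. These three possibilities give the three rates. The second has no counterpart for autoregressions, yet it occurs in the CARMA(2,1) example of [12].

Two arguments replace the missing likelihood. The first bounds the total variation distance between infinitely divisible laws by the cost of reweighting and displacing their Lévy measures. This cost is in the spirit of the Hellinger–Kantorovich distance [11]. Mariucci and Reiß [13] pass from transport to total variation by means of a Gaussian component, whereas we let one half of the process smooth the other half. The second argument proves that local asymptotic normality survives the loss of information caused by sampling, a question studied in general in [10]. It rests on the superadditivity of Fisher information and the scaling of stable laws.

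Section 2 contains the model and the main results, and Section 3 applies them to CARMA processes. The proofs are given in Appendix A.

## 2 The setting and main results

### 2.1 The model and assumptions

We observe $X_1,\dots,X_n$ from (1.1) with

$$g(t)=A_\rho(t)\,f_\vartheta(t)\,\mathbb 1_{(s,\infty)}(t),\qquad \xi=(\beta,\rho,s,\vartheta)\in\Xi,$$

where $\Xi\subseteq\mathbb R^d$ is open and $A_\rho$ is positive, measurable and $1$-periodic. We call $\rho$ the *amplitude*, $s>0$ the *cut-off* and $\vartheta$ the *shape*. Any of the three may be absent, and an absent cut-off is set to $0$. We write $P_\xi$ for the law of $(X_t)_{t\in\mathbb Z}$, and $P^m_\xi$ and $\varphi^m_\xi$ for the law and the characteristic function of $(X_1,\dots,X_m)$.

The *profile* of the kernel at $\tau>0$ is the sequence

$$F_\vartheta(\tau)=\bigl(f_\vartheta(\tau+k)\mathbb 1_{\{k\ge0\}}\bigr)_{k\in\mathbb Z}.$$

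Let $F'$ be its derivative in $\tau$, and let $\dot Fh$ be its derivative in $\vartheta$ in the direction $h$. The tangent space of the cone $\{xF(\tau)\}$ is $V(\tau)=\operatorname{span}\{F(\tau),F'(\tau)\}$.

**Assumption (A).** The following hold for every $\xi\in\Xi$, with locally uniform bounds.

1. $\log A_\rho$ is $C^2$ in $\rho$, and it is bounded together with these derivatives.
2. $f$ is $C^1$ in $(\vartheta,t)$ for $t>0$. For some $\alpha>2/\beta$ we have $|f_\vartheta(t)|+|\nabla_\vartheta f_\vartheta(t)|\le C(1+t)^{-\alpha}$ for $t>0$, and $|f_\vartheta'(t)|\le Ct^{-\alpha}$ for $t\ge1$.
3. For no $\omega\in\mathbb R$ does $\sum_{k\ge0}f_\vartheta(\tau+k)e^{\mathrm ik\omega}$ vanish for all $\tau\in(s,s+1)$.
4. For every $h\neq0$ there is an open subinterval of $(s,s+1)$ on which $F(\tau)\ne0$ and $\dot F(\tau)h\notin V(\tau)$.
5. For some $m$ the functions $\partial_{\rho_i}\varphi^m_\xi$ are linearly independent.

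*Remark 2.1.* (i) The inequality $\alpha\beta>2$ is the one used in [12]. Condition (A5) is the non-degeneracy condition of that paper, restricted to $\rho$. It is automatic when $\rho$ is a scale parameter.

(ii) Condition (A4) says that $\vartheta$ really moves the cone.

(iii) If (A3) fails at $\omega$, then the Fourier transform of $f\mathbb 1_{(s,\infty)}$ vanishes on $\omega+2\pi\mathbb Z$. So (A3) holds whenever this transform has finitely many real zeros. The condition excludes the increments of linear fractional stable motion.

Put $\mathbf f(t)=(f(t),\dots,f(t+m-1))$. The next assumption is needed only for an unknown cut-off, and the one after it only for the limit experiment.

**Assumption (B).** $A_\rho\equiv\rho$, and for some $m$ the following hold at the true parameter.

1. $f(s)f(s+1)\neq0$, and $\mathbf f(s)$, $\mathbf f(s+1)$ are linearly independent.
2. For all $t>0$ the vectors $\mathbf f(t)$, $\mathbf f'(t)$ are linearly independent, and $|\mathbf f(t+m)|\le C|\mathbf f(t)|$.

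**Assumption (C).** At the true parameter there are an integer $m$ and an open set $O\subseteq(s,s+1)$ of full measure with the following properties. On $O$ the function $f$ has no zeros, and $\mathbf f$, $\mathbf f'$ are linearly independent. No two of the vectors $\mathbf f(\tau)$, $\tau\in O$, are proportional.

*Example 2.2 (Ornstein–Uhlenbeck type models).* Let $f(t)=e^{-\vartheta t}$. Take $A_\rho\equiv\rho$, or $A_\rho=e^{-\rho\psi}$ with $\psi$ bounded, periodic, of one sign and not a.e. zero. Here $V=\operatorname{span}F$ and $\partial_\vartheta f/f=-t$, so (A) holds.

*Example 2.3 (Modulated Ornstein–Uhlenbeck models).* Let $A_\rho\equiv\rho$ and $f(t)=t^{\vartheta_1}e^{-\vartheta_2t}$ with $\vartheta_1,\vartheta_2>0$. The Fourier transform has no zeros. Along $\tau+\mathbb N$ the ratio $f'/f$ is bounded, while $h^\top\nabla_\vartheta f/f=h_1\log t-h_2t$ is not. Hence (A) holds. So does (C), with $m=2$, because $f(\tau+1)/f(\tau)$ has a non-vanishing derivative. In [12] the case of unknown $\vartheta_1$ is treated only by simulation.

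*Example 2.4 (A cut-off).* The CARMA(2,1) kernel $(1+\theta t)e^{\lambda t}\mathbb 1_{\{t>0\}}$ of [12], where $\lambda<0<\theta$, is a multiple of a translate of $te^{\lambda t}\mathbb 1_{\{t>1/\theta\}}$. Translating a kernel does not change the law of $X$. Thus $\lambda$ is a shape parameter and $s=1/\theta$ is a cut-off.

### 2.2 Optimal rates via a multiscale minimal contrast

Define

$$r_n(\beta)=\sqrt n\Bigl(1+\int_1^{n^{1/(1+\beta)}}x^{-\beta}\mathrm dx\Bigr)^{1/2}\asymp\begin{cases}\sqrt n,&\beta>1,\\ \sqrt{n\log n},&\beta=1,\\ n^{1/(1+\beta)},&\beta<1.\end{cases}$$

Let $\Gamma_n(\beta)$ be the diagonal matrix with entries $n^{-1/2}$ for $\beta$ and $\rho$, $1/r_n(\beta)$ for $s$, and $n^{-1/\beta}$ for $\vartheta$. Given $\xi_0\in\Xi$, put

$$\Gamma_n=\Gamma_n(\beta_0),\qquad \xi_n(h)=\xi_0+\Gamma_nh,\qquad P_{n,h}=P^n_{\xi_n(h)}.$$

We write $h=(h_1,h_2)$, where $h_2$ consists of the shape coordinates.

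Our estimator uses Yatracos' minimum distance method [18] at all block lengths at once, localised in the manner of Le Cam [9]. Let $\hat P^N_n$ be the empirical law of the first $\lfloor n/N\rfloor$ consecutive blocks of length $N$, and let $\hat\varphi^N_n$ be its characteristic function. Let $E^N_{\xi_1,\xi_2}$ be the set on which the density of $P^N_{\xi_1}$ exceeds that of $P^N_{\xi_2}$. Fix a compact set $\mathcal K\subset\Xi$. Choose $N_0$ such that the boxes $\Xi_N(\xi)=\xi+\Gamma_N(\beta)[-1,1]^d$ lie in $\Xi$ for all $\xi\in\mathcal K$ and $N\ge N_0$. With $w_m$ the standard Gaussian density on $\mathbb R^m$, set

$$M_n(\xi)=n^{1/4}\sum_{m\le n}2^{-m}\int|\hat\varphi^m_n-\varphi^m_\xi|\,w_m\,\mathrm du+\sum_N\Bigl(\frac nN\Bigr)^{1/4}\operatorname*{ave}_{\xi_1,\xi_2\in\Xi_N(\xi)}\bigl|\hat P^N_n(E^N_{\xi_1,\xi_2})-P^N_\xi(E^N_{\xi_1,\xi_2})\bigr|.$$

Here $N$ runs through the powers of $2$ in $[N_0,n]$, and the average is taken with respect to Lebesgue measure. Let $\hat\xi_n$ be a measurable minimiser of $M_n$ over $\mathcal K$.

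**Theorem 2.5.** *Assume (A), and assume (B) if the cut-off is present.*

(i) *For every unit vector $v$ there is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\tilde\xi_n}\ \max_{h\in\{0,2cv\}}P_{n,h}\bigl(|v^\top\Gamma_n^{-1}(\tilde\xi_n-\xi_n(h))|\ge c\bigr)\ge\tfrac13,$$
*where the infimum is over all estimators.*

(ii) *Suppose that $\xi_0$ is interior to $\mathcal K$ and that $P_\xi\ne P_{\xi_0}$ for all other $\xi\in\mathcal K$. Then $\Gamma_n^{-1}(\hat\xi_n-\xi_n(h_n))$ is tight under $P_{n,h_n}$ for every bounded sequence $(h_n)$.*

Thus the rate $\sqrt n$ of [12] is optimal for $\beta$ and the amplitude, and it is never optimal for the shape. For the cut-off it is optimal exactly when $\beta>1$.

### 2.3 The limit experiment

Put

$$\lambda_\xi(\mathrm d\tau,\mathrm dx)=c_\beta A_\rho(\tau)^\beta|x|^{-1-\beta}\mathbb 1_{(s,s+1]}(\tau)\,\mathrm d\tau\,\mathrm dx,\qquad\lambda=\lambda_{\xi_0}.$$

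From now on $F$, $\dot F$ and $V$ refer to $\xi_0$. We show below that for $v\in\ell^2$ the law of $X+v$ has a positive density $\Lambda_v$ with respect to $P_{\xi_0}$. Let $\Lambda^\tau_v$ be its conditional expectation given all finitely supported linear forms that vanish on $V(\tau)$. This is the likelihood ratio of the shift $v$ when the sequence is observed modulo $V(\tau)$.

**Theorem 2.6.** *Assume (A) and (C). If the cut-off is present, assume also (B) and $\beta_0>1$. Then there is a positive definite matrix $\mathcal I$ such that, under $P_{n,0}$ and in the sense of finite-dimensional distributions in $h$,*

$$\frac{\mathrm dP_{n,h}}{\mathrm dP_{n,0}}\ \xrightarrow{\ \mathcal L\ }\ \mathcal Z(h)=\exp\Bigl(h_1^\top\Delta-\tfrac12h_1^\top\mathcal Ih_1\Bigr)\prod_{i\ge1}\Lambda^{\tau_i}_{y_i\dot F(\tau_i)h_2}\bigl(Y^{(i)}\bigr).$$

*Here $\Delta\sim\mathcal N(0,\mathcal I)$, the $(\tau_i,y_i)$ form a Poisson process with intensity $\lambda$, the $Y^{(i)}$ have law $P_{\xi_0}$, and all of these are independent. We have $\mathcal Z(h)>0$ and $\mathbb E\mathcal Z(h)=1$. On bounded sets of $h$ the experiments converge in Le Cam's distance.*

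In the limit one sees a Gaussian vector and, for each large jump, a fresh copy of the process shifted by $y_i\dot F(\tau_i)h_2$. Two directions of each copy are lost, because the size and the time of the jump are unknown. The quotient by $F'(\tau_i)$ distinguishes this limit from the one in [1].

The theorem reduces local asymptotic minimax problems to the limit experiment. In particular $\mathcal N(0,\mathcal I^{-1})$ is the efficiency bound for $h_1$, whether or not the shape is known. The central sequence constructed in the proof is linear in the functions $\hat\varphi^m_n$, with $m$ growing slowly. So empirical characteristic functions carry all the information about $h_1$.

*Remark 2.7.* For an unknown cut-off and $\beta\le1$ we determine the rates but not the limit experiment. The estimator $\hat\xi_n$ shows that the rates are attainable, and we make no claim that it is convenient to compute.

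## 3 Stable CARMA processes

Let $\mathsf a$ and $\mathsf b$ be coprime monic real polynomials of degrees $p>q\ge0$. As in [5], assume that the roots of $\mathsf a$ satisfy $\operatorname{Re}z<0$ and $|\operatorname{Im}z|<\pi$. Let $k$ be the exponential polynomial with Laplace transform $\mathsf b/\mathsf a$. The CARMA($p,q$) process with scale $\sigma>0$ has kernel $\sigma k\mathbb 1_{(0,\infty)}$.

**Theorem 3.1.** *The parameter $(\beta,\sigma,\mathsf a,\mathsf b)$ is identifiable. If $q=p-1\ge1$, assume that $k(1)\neq0$ at the true value. Then the optimal rates, in the sense of Theorem 2.5, are as follows.*

| Parameter | Optimal rate |
|---|---|
| $\beta$ and $\sigma$ | $\sqrt n$ |
| coefficient vector of $\mathsf a$ | $n^{1/\beta}$ |
| coefficient vector of $\mathsf b$, for $1\le q\le p-2$ | $n^{1/\beta}$ |
| coefficient vector of $\mathsf b$, for $q=p-1\ge1$ | $\sqrt n$ if $\beta>1$; $\sqrt{n\log n}$ if $\beta=1$; $n^{1/(1+\beta)}$ if $\beta<1$ |

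*One estimator attains them at all such interior points of a given compact parameter set. For $p\ge2$, Theorem 2.6 applies in suitable local coordinates whenever $q\le p-2$ or $\beta>1$.*

## A Proofs

The constants $C,c>0$ may vary and are uniform in a small neighbourhood of $\xi_0$. We write $|\cdot|$ for Euclidean and $\ell^2$ norms, $\|P-Q\|=\sup_E|P(E)-Q(E)|$, $H(\mu,\mu')^2=\int(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\mu'})^2$ and $\mathcal A(P,Q)=\int\sqrt{\mathrm dP\,\mathrm dQ}$. For the Mecke formula and the Poincaré inequality on Poisson space see [8].

Let $(\mathsf B^jv)_t=v_{t-j}$. After absorbing $A_\rho$ into the jump sizes, (1.1) becomes

$$X=\sum_{(j,\tau,x)}x\,\mathsf B^jF_\vartheta(\tau), \tag{A.1}$$

a symmetric sum over a Poisson process with intensity $\lambda_\xi$ at each *site* $j\in\mathbb Z$. Separating the points of norm greater than one shows that a symmetric Poisson sum $U$ with Lévy measure $\mu$ satisfies

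$$\mathbb E[1\wedge|U|^2]\le\int1\wedge|z|^2\,\mu(\mathrm dz). \tag{A.2}$$

For the contribution of the site $-k\le0$ to $(X_t)_{t\ge1}$, the right-hand side is at most

$$C(1+k)^{\beta/2-\alpha\beta}, \tag{A.3}$$

which is summable in $k$.

### A.1 Preliminary estimates

#### A.1.1 The process absorbs shifts

The next proof varies jump sizes as in [3]. The jumps to be varied are selected by a size-biased pick [15].

**Lemma A.1.** *There are a compact set $\mathcal J\subset(s_0,s_0+1)$ and an integer $j_0$ with the following property. Let $Y$ be the sum (A.1) for the intensity $c|x|^{-1-\beta}\mathrm d\tau\,\mathrm dx$ on $\mathcal J\times[-1,1]$, plus any independent sequence. Then the laws of $Y$ and $Y+v$ are at Hellinger distance at most $C|v|$ for all $v\in\ell^2$. The same holds for $(Y_t)_{t\ge1}$ if the sites $j\le-j_0$ are deleted. Moreover, $P_{\xi_0}$ is equivalent to each of its $\ell^2$ translates.*

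*Proof.* By (A3) and compactness there are $\gamma>0$ and distinct $\tau_1,\dots,\tau_M$ such that $\sum_i|\sum_kf(\tau_i+k)e^{\mathrm ik\omega}|^2\ge4\gamma^2$ for all $\omega$. Choose disjoint compact intervals $\mathcal J_i$ around the $\tau_i$, and a neighbourhood of $\vartheta_0$, such that

$$\sum_i\sum_{k\ge0}\ \sup_{\tau\in\mathcal J_i,\,\vartheta}|f_\vartheta(\tau+k)-f_{\vartheta_0}(\tau_i+k)|\le\gamma.$$

Put $\mathcal J=\bigcup\mathcal J_i$. For arbitrary $\tau_{ji}\in\mathcal J_i$ define $Ta=\sum_{j,i}a_{ji}\mathsf B^jF_\vartheta(\tau_{ji})$. Parseval's identity and Young's inequality give $|T^*v|\ge\gamma|v|$. Hence $a=T^*(TT^*)^{-1}v$ solves $Ta=v$ with $|a|\le|v|/\gamma$. If $v$ is supported in $\{t\geq1\}$ and $j_0$ is large, the coordinates of $T^*v$ with $j\le-j_0$ have norm at most $\gamma|v|/2$. So on $\{t\ge1\}$ the equation can be solved with $|a|\le2|v|/\gamma$ using only the sites $j>-j_0$.

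Let $\chi(x)=(1-|x|)_+$ and $w(x)=|x|^{1+\beta}\chi(x)^2$. In each cell $\{j\}\times\mathcal J_i$ pick one point $(\tau_{ji},x_{ji})$ with probability proportional to $w(x)$. By the Mecke formula, the picked point and the remaining configuration $\eta$ have joint density

$$q(x,\eta)=\frac{c\,\chi(x)^2}{w(x)+W},\qquad W=\sum_{x'\in\eta}w(x'),$$

with respect to $\mathrm d\tau\,\mathrm dx\,\mathbb P(\mathrm d\eta)$. In particular $\tau_{ji}$ is independent of $(x_{ji},\eta)$. We have $\mathbb Ee^{-tW}\le\exp(-ct^{\beta/(1+\beta)})$ for $t\ge1$, so $W$ has all negative moments. Also $|\partial_x\sqrt q|\le C(W^{-1/2}+W^{-3/2})$ on $[-1,1]$. Thus $\mathbb E\int(\partial_x\sqrt q)^2\mathrm dx\le C$, and adding $a_{ji}$ to $x_{ji}$ changes the law of $(x_{ji},\eta)$ by at most $Ca_{ji}^2$ in $H^2$.

Now condition on all $\tau_{ji}$. Adding $a_{ji}$ in every cell adds $v$ to $Y$. The bound follows because $H^2$ is subadditive over products and convex.

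For the last claim, repeat the argument with $\chi\equiv1$ and no restriction on $x$. Then $|\partial_x\sqrt q|\le C|x|^{-(3+\beta)/2}$ for $|x|>1$, and $q>0$. Kakutani's theorem on product measures gives equivalence. ∎

By thinning, the lemma applies to all processes to which we apply it below. It also shows that each $P^N_\xi$ is a non-degenerate stable law, equivalent to Lebesgue measure. By Fourier inversion its density is jointly continuous in $\xi$ and the argument. So $M_n$ is well defined and continuous.

#### A.1.2 A transport inequality

Let $Q_\mu$ be the law of the symmetric Poisson sum in $\mathbb R^n$ with Lévy measure $\mu$. Represent $\mu$ as the image of an intensity $\nu$ under a map $T$, where $\nu$ is even and $T$ is odd in a coordinate $x$. We allow two kinds of *moves*:

- a *reweighting* $\nu\to\nu'$, of cost $H(\nu,\nu')$;
- a *displacement* $T\to T'$, of cost $(\int1\wedge|T-T'|^2\,\mathrm d\nu)^{1/2}$.

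**Lemma A.2.** *Suppose that $\|Q-Q*\delta_v\|\le M|v|$ for all $v$, both for $Q=Q_{\mu/2}$ and for $Q=Q_{\mu'/2}$. If finitely many moves of total cost $\kappa$ lead from $\mu$ to $\mu'$, then $\|Q_\mu-Q_{\mu'}\|\le2(1+M)\kappa$.*

*Proof.* We have

$$Q_\mu-Q_{\mu'}=(Q_{\mu/2}+Q_{\mu'/2})*(Q_{\mu/2}-Q_{\mu'/2}).$$

Telescope the second factor along the moves, with all intensities halved. Two Poisson processes have affinity $\exp(-H(\nu,\nu')^2/2)$, so a reweighting changes the law by at most its cost. For a displacement, build both sums from the same points and let $U$ be their difference. After convolution with $Q$ the two laws differ by at most $\mathbb E[1\wedge M|U|]$. By (A.2) this is at most $1+M$ times the cost. ∎

Call a function $a(\tau,x)$ *simple* if it is bounded, even in $x$, and zero unless $|x|$ lies in a compact subset of $(0,\infty)$. Let $P_n[a]$ be the law of the sample when the profile is $F$ and the intensity is $(1+a/\sqrt n)\lambda$ at the sites $1,\dots,n$ and $\lambda$ elsewhere. Put

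$$J(\delta)=1+\int_1^{1/|\delta|}x^{-\beta}\mathrm dx.$$

Then $nJ(1/r_n)\asymp r_n^2$, and $J(\varepsilon\delta)\le J(\delta)/\varepsilon$ for $\varepsilon\le1$.

**Lemma A.3.** (i) *If $h_n,h_n'$ are bounded and $h_n-h_n'\to0$, then $\|P_{n,h_n}-P_{n,h_n'}\|\to0$.*

(ii) *Let the cut-off be absent or $\beta_0>1$. For every $\varepsilon>0$ there is a vector $a$ of simple functions such that $\limsup_n\|P_{n,(h_1,0)}-P_n[h_1^\top a]\|\le\varepsilon|h_1|$ for all $h_1$.*

*Proof.* We first construct moves from $\xi'$ to $\xi$ at a single site, measuring displacements in $\ell^2$. Fix $0<\eta\le1\le R$.

*Shape.* Replacing $F_{\vartheta'}$ by $F_\vartheta$ has squared cost at most $C|\vartheta-\vartheta'|^\beta$.

*Cut-off.* Let $s'=s+\delta$ with $\delta$ small. On $[s,s+1]$ put $\psi_x\equiv1$ if $|x|\le\eta$, and

$$\psi_x(\tau)=\bigl(1-\eta^{-1}(1+|x|)\operatorname{dist}(\tau,\{s,s+1\})\bigr)_+\qquad\text{if }\eta<|x|\le\frac{\eta}{4|\delta|}.$$

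Then $|\delta\psi_x'|\le1/2$. The map $\tau\mapsto\tau+\delta\psi_x(\tau)$ sends $(1+\delta\psi_x')\mathrm d\tau$ on $(s,s+1]$ to Lebesgue measure on $(s',s'+1]$. Displace $xF(\tau+\delta\psi_x(\tau))$ to $xF(\tau)$. For $|x|>\eta/(4|\delta|)$, reweight directly from one interval to the other. Finally, remove the factor $1+\delta\psi'_x$ for $|x|>R$. The total squared cost is at most

$$C\delta^2\Bigl(\eta^{2-\beta}+\eta J(\delta)+\eta^{-\beta}|\delta|^{\beta-1}+\eta^{-1}\int_R^{1/|\delta|}x^{-\beta}\mathrm dx\Bigr). \tag{A.4}$$

What remains is the factor $1+\delta\psi_x'$ on $\eta<|x|\le R$.

*Index and amplitude.* Let $\delta=|\beta-\beta'|+|\rho-\rho'|$ be small. The odd increasing map in $x$ that sends $\lambda_{\xi'}$ to $\lambda_\xi$ has the form $G(x)=k(\tau)\operatorname{sign}(x)|x|^{\beta'/\beta}$, with $k=1+O(\delta)$. Take a smooth even $\chi$ with values in $[0,1]$, equal to $1$ on $|x|\le\eta/2$ and to $0$ on $|x|\ge\eta$. Displace $x$ to $x+\chi(x)(G(x)-x)$. For $|x|\le1$ we have $|G(x)-x|\le C\delta|x|^{1-\gamma}$, with $\gamma>0$ as small as we like, so this costs at most $C\delta\eta^c$. Reweighting to $\lambda_\xi$ on $|x|>R$ costs at most $C\delta R^{-c}$. The resulting intensity equals $\lambda_\xi$ outside $\eta/4\le|x|\le R$. On that set its density with respect to $\lambda_\xi$ is $C^2$ in $(\beta',\rho')$ with bounded derivatives, and equals $1$ when $\delta=0$. These moves do not affect the factor left by the cut-off.

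With $\eta=R=1$ and one more reweighting, we get from $\xi'$ to $\xi$ at squared cost at most

$$C\bigl(|\beta-\beta'|^2+|\rho-\rho'|^2+|s-s'|^2J(s-s')+|\vartheta-\vartheta'|^\beta\bigr). \tag{A.5}$$

Now consider the whole sample. Sites $j>n$ do not affect it. By (A.3), the sites $j<-\sqrt n$ can be displaced to zero and reinserted with another parameter at cost $o(1)$. Performing a move at $k$ sites multiplies its squared cost by at most $k$. Lemmas A.1 and A.2 together with (A.5) give (i), since changing $\beta$ by $O(n^{-1/2})$ changes the rates only by a factor $1+o(1)$.

For (ii), use (A.5) at the sites $-\sqrt n\le j\le0$, which costs $o(1)$. At the sites $1,\dots,n$ take $\eta$ small and then $R$ large. By (A.4) and the bounds after it, the total cost is then an arbitrarily small multiple of $|h_1|$, up to $o(1)$. The remaining density is $1+n^{-1/2}h_1^\top a+o(n^{-1/2})$, uniformly on $\eta/4\le|x|\le R$, with $a$ simple. The last term is removed at cost $o(1)$. ∎

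#### A.1.3 Block sums

For a bounded measurable $\Phi:\mathbb R^N\to\mathbb R$ and $N'\ge N$, put

$$\Phi_l=\Phi(X_{lN'+1},\dots,X_{lN'+N}),\qquad S=k^{-1/2}\sum_{l=0}^{k-1}(\Phi_l-\mathbb E\Phi_l).$$

**Lemma A.4.** *If $N'=N$, then $\|S\|_2\le C\|\Phi\|_\infty$. If $N'=\lceil(1+\varepsilon)N\rceil$, then $\|S\|_2\le\operatorname{Var}(\Phi_0)^{1/2}+o(1)\|\Phi\|_\infty$ as $N\to\infty$. Both bounds are uniform in $k$.*

*Proof.* Let $\mathcal F_l$ be generated by the sites $j\le lN'+N$, and put $\pi_l=\|\mathbb E[\Phi_l|\mathcal F_0]-\mathbb E[\Phi_l|\mathcal F_{-1}]\|_2$. The martingale decomposition gives $\|S\|_2\le\sum_{l\ge0}\pi_l$, and $\pi_l^2\le\operatorname{Var}\Phi_0$.

Suppose that $lN'-N\ge j_0$. By Lemma A.1, $\mathbb E[\Phi_l|\mathcal F_0]$ is a bounded $C\|\Phi\|_\infty$-Lipschitz function of the contribution of the sites $j\le N$ to block $l$. Omitting the last $N'$ of these sites gives an $\mathcal F_{-1}$-measurable variable. Hence (A.2) yields

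$$\pi_l^2\le C\|\Phi\|_\infty^2\,N'N^{\beta/2}(lN'-N)^{-\alpha\beta}.$$

Both claims follow, because $\alpha\beta>2>1+\beta/2$. ∎

We also use Hannan's theorem [7]. It states that for a stationary causal function of an i.i.d. sequence with $\sum\pi_l<\infty$, the normalised centred sums are asymptotically normal and their variances converge to that of the limit.

#### A.1.4 Large jumps

Put $b_n=n^{1/\beta_0}$. Call a point *$\varepsilon$-large* if $1\le j\le n$ and $|x|\,\|F(\tau)\|_\infty>\varepsilon b_n$. Write the large points as $(T_i,\tau_i,b_ny_i)$, and let $X^\varepsilon$ be the sum of all other points. The $T_i$ are i.i.d. uniform on $\{1,\dots,n\}$, and the large points are independent of $X^\varepsilon$. The following lemma refines the classical description of the extremes of $X$ [16].

**Lemma A.5.** *Let the parameter be $\xi_n(h)$, with $h$ fixed.*

(a) *The marks $(\tau_i,y_i)$ converge in total variation to a Poisson process with intensity $\lambda$ on $\{|y|\,\|F(\tau)\|_\infty>\varepsilon\}$.*

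(b) *For every $\eta>0$, $\lim_{\varepsilon\to0}\limsup_n\mathbb P(\max_{1\le t\le n}|X^\varepsilon_t|>\eta b_n)=0$.*

(c) *$\sum_t1\wedge|X_t-X^\varepsilon_t|=O_{\mathbb P}(n^{1/(\alpha\beta_0)})$.*

(d) *Given $X^\varepsilon$ and the marks, the joint finite-dimensional laws of the sequences $\mathsf B^{-T_i}X-b_ny_iF(\tau_i)$ converge in probability to those of $Y^{(i)}+y_i\dot F(\tau_i)h_2$.*

*Proof.* The intensities of the marks converge in $L^1$, which gives (a). We may therefore couple the marks so that they do not depend on $n$.

For (b), the sites $j\le0$ contribute $O_{\mathbb P}(1)$ in $\ell^2$ by (A.2) and (A.3). By (A.2), so does the difference between the true profile and $F$. The rest has expected squared norm at most $C\varepsilon^{2-\beta}b_n^2$, because $|F|^2\le\|F\|_\infty^{2-\beta}\sum_k|F_k|^\beta$.

Part (c) follows from $\sum_k1\wedge b_nk^{-\alpha}=O(b_n^{1/\alpha})$.

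For (d), Lemma A.4 shows that the empirical law of the windows of $X$ of any fixed length converges in probability to their law under $P_{\xi_0}$. By (c) the same holds for $X^\varepsilon$. The windows of $X^\varepsilon$ at the $T_i$ are independent draws from this empirical law. Other large points contribute $O_{\mathbb P}(b_nn^{-\alpha})=o_{\mathbb P}(1)$ near $T_i$. Finally, $b_n(F_{\vartheta_0+h_2/b_n}-F)\to\dot Fh_2$. ∎

### A.2 Proof of Theorem 2.5

#### A.2.1 Local alternatives can be detected

**Lemma A.6.** *If $h\ne0$, then $\liminf_n\|P_{n,h}-P_{n,0}\|>0$.*

*Proof.* We use the following consequence of the Cauchy–Schwarz inequality. If the means of a statistic under $P$ and $Q$ differ by $D$ and both variances are at most $\sigma^2$, then

$$\|P-Q\|\ge D^2/(D^2+4\sigma^2). \tag{A.6}$$

*Case 1: $h_2\ne0$.* In the interval given by (A4), choose $\tau_0$ at which $\dim V$ is maximal. Choose $m$ such that restriction to the coordinates $0,\dots,m-1$ is injective on $V(\tau_0)+\mathbb R\dot F(\tau_0)h_2$. Then $(y,\tau)\mapsto y\mathbf f(\tau)$ has constant rank near $(1,\tau_0)$. By the constant rank theorem there is $G\in C^1(\mathbb R^m)$ that vanishes on the image of a neighbourhood of this point, and whose gradient at $\mathbf f(\tau_0)$ is not orthogonal to the restriction of $\dot F(\tau_0)h_2$.

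Let $\chi\ge0$ be continuous, compactly supported away from $0$, and positive at $\mathbf f(\tau_0)$. With $Z_t=(X_t,\dots,X_{t+m-1})$, put

$$S_n=\sum_{t=1}^{n-m+1}\chi(Z_t/b_n)\exp\bigl(-b_n^2G(Z_t/b_n)^2\bigr).$$

By Lemma A.5(b), outside an event of small probability only windows at bounded distance from a large point contribute. Parts (a) and (d) then show that under $P_{n,h}$ the statistic converges in law to

$$\sum_{i,k}\chi(z_{ik})\,\mathbb 1_{\{G(z_{ik})=0\}}\exp\bigl(-\langle\nabla G(z_{ik}),Y_{ik}+v_{ik}\rangle^2\bigr).$$

Here $z_{ik}$, $Y_{ik}$ and $v_{ik}$ are the windows at $k$ of $y_iF(\tau_i)$, $Y^{(i)}$ and $y_i\dot F(\tau_i)h_2$. The limit has finite mean by (A2).

A symmetric stable variable $\zeta$ has a positive characteristic function, so $\mathbb Ee^{-(\zeta+c)^2}<\mathbb Ee^{-\zeta^2}$ for every $c\neq0$. The shift is non-zero for $k=0$ and $(y_i,\tau_i)$ near $(1,\tau_0)$. Hence the mean of the limit is strictly smaller than for $h=0$, and the two limit laws differ.

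*Case 2: $\beta_0\le1$ and only the cut-off coordinate of $h$ is non-zero.* Let $s_-<s_+$ be the two cut-offs, $\delta=s_+-s_-$ and $J=J(\delta)$. Then $J\to\infty$ and $n\delta^2J\asymp1$. We may take $\rho=1$. With $g_\pm$ the two kernels, define

$$\mathbf g_\pm(t)=(g_\pm(t+k))_{-m\le k<m},\qquad e=(0,\dots,0,\mathbf f(s_-)),\qquad\Pi z=z-\frac{z_0}{f(s_-)}e.$$

The test will be a weighted count of the windows that lie in a tube around the line $\mathbb Re$.

Put $\theta(t)=|\Pi\mathbf g_\pm(t)|/|\mathbf g_\pm(t)|$, with $0/0=1$. For $t\le s_\pm$ we have $\theta=1$. For $t>s_\pm+m$ we have $\theta\ge c$, by the inequality in (B2) and because $\Pi$ fixes the negative coordinates. In between, $t$ ranges over a bounded interval on whose closure the direction of $\mathbf f(t)$ moves with non-zero speed. Therefore

$$\operatorname{Leb}\{t:\theta(t)\le\varepsilon\}\le C\varepsilon\qquad\text{for small }\varepsilon. \tag{A.7}$$

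Let $\mu_k^\pm$ be the image of $c_\beta|x|^{-1-\beta}\mathrm dx\,\mathrm dt$, $t\in[k,k+1)$, under $x\mathbf g_\pm(t)$. Then $\mu^\pm=\sum_k\mu_k^\pm$ are the Lévy measures of a window. With $\omega_k=(1+|k|)^{-\alpha\beta}$ we claim that

$$\mu_k^\pm(|\Pi z-v|\le2,\ |z|>R)\le C\omega_kR^{-1-\beta}\qquad\text{for all }v\text{ and }R>0. \tag{A.8}$$

For fixed $t$ the radius $r=|z|$ has intensity at most $C\omega_kr^{-1-\beta}$, and the constraint forces $|r\theta(t)-|v||\le2$. If $|v|\le4$, then $\theta(t)\le6/r$, and we integrate (A.7) over $r>R$. If $|v|>4$, then $\theta(t)\le2|v|/R$, and the admissible radii have mass at most $C\omega_k\theta(t)^\beta|v|^{-1-\beta}\le C\omega_kR^{-\beta}/|v|$. Again (A.7) gives (A.8).

Let the Lévy measure of $Z$ be any convex combination of $\mu^-$ and $\mu^+$. By Bennett's inequality, the points of norm at most $R$ contribute more than $(1+1/\beta)R$ to $|Z_0|$ with probability at most $CR^{-1-\beta}$. By the Mecke formula and (A.8), the same bound holds for the probability that there is a larger point and $|\Pi Z-v|\le2$. Hence

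$$\mathbb P(|\Pi Z-v|\le2,\ |Z_0|>R)\le CR^{-1-\beta}.$$

Let $w(x)=\delta^{-1}\arctan(\delta\sqrt{1+x^2})$. This function is subadditive, is comparable to $(1+|x|)\wedge\delta^{-1}$, and has uniformly bounded first and second derivatives. Uniformly in $v$,

$$\mathbb E[w(Z_0);|\Pi Z-v|\le2]\le C,\qquad\mathbb E[w(Z_0)^2;|\Pi Z-v|\le2]\le CJ. \tag{A.9}$$

Take a smooth $\chi$ with values in $[0,1]$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Put $\phi(z)=w(z_0)\chi(\Pi z)$, and let $S_n$ be the sum of $\phi$ over all windows of the sample. Fix $c_0\le1$ such that $|\Pi z|\le1$ for $|z|\le c_0$.

For the variance, put $d_k^2=\int\mathbb E(\phi(Z+z)-\phi(Z))^2\mu_k^\pm(\mathrm dz)$. If $|z|\le c_0$, the integrand is at most $CJ|z|^2$ by (A.9). If $|z|>c_0$, we use

$$\phi(Z+z)\le(w(Z_0)+w(z_0))\mathbb 1_{\{|\Pi Z+\Pi z|\le1\}} \tag{A.10}$$

together with (A.8) and (A.9). This gives $d_k^2\le C\omega_kJ$. The Poincaré, Minkowski and Young inequalities now yield $\operatorname{Var}S_n\le n(\sum_kd_k)^2\le CnJ$ under both parameters.

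For the mean, let $Z^u$ have Lévy measure $u\mu^-+(1-u)\mu^+$. Differentiation in $u$ gives

$$\mathbb E\phi(Z^1)-\mathbb E\phi(Z^0)=\int_0^1\!\!\int G_u(z)\,(\mu^--\mu^+)(\mathrm dz)\,\mathrm du,$$

where $G_u(z)=\mathbb E[\tfrac12\phi(Z^u+z)+\tfrac12\phi(Z^u-z)-\phi(Z^u)]$. By (A.9), $G_u\ge-C$ everywhere, and $|G_u(z)|\le C|z|^2$ for $|z|\le c_0$. The vectors $\mathbf g_\pm(t)$ differ only on the $2m$ intervals $(s_--k,s_+-k]$, $-m\le k<m$. Fix $t$ in one of them and integrate over $x$.

- The contribution of $\mathbf g_-(t)$ is at least $-C$.
- If $t\in(s_-,s_+]$, then $\mathbf g_-(t)=e+O(\delta)$. Since $\mathbb P(|Z^u|\le c_0/4)\ge c$, we get $G_u(x\mathbf g_-(t))\ge c|x|-C$ for $1\le|x|\le c/\delta$. So the contribution is at least $cJ-C$.
- For $\mathbf g_+(t)$ we have $\theta(t)\ge c$. This is clear for $k\ge0$, and it follows from (B1) for $k<0$. The indicator in (A.10) therefore confines $z$ to a segment of bounded length, and the contribution is at most $C$.

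So the means of $S_n$ differ by at least $cn\delta J$ for large $n$, and (A.6) applies.

*Case 3: $h_2=0$ and $\bar h=\lim\sqrt n\,\Gamma_nh\ne0$.* This covers all remaining $h$. The function

$$\Psi_\xi(u)=-\log\varphi^m_\xi(u)=\int_s^{s+1}A_\rho(\tau)^\beta\sum_j|\langle u,\mathsf B^jF(\tau)\rangle|^\beta\,\mathrm d\tau$$

is $C^1$ in $(\beta,\rho,s)$. Suppose that its derivative in the direction $\bar h$ vanishes for all $m$ and $u$. As in [12], homogeneity in $u$ forces the $\beta$-coordinate of $\bar h$ to vanish. If the cut-off coordinate vanishes too, we contradict (A5). Otherwise $\partial_s\Psi$ is a multiple of $\Psi$.

The geometric facts in Case 2 hold for every $\beta$. They show that, on the windows used there, $-\partial_s\Psi$ is a finite signed combination of functions $|\langle u,z\rangle|^\beta$ with positive weight on the line $\mathbb Re$. By (A.7), the spectral measure of $\Psi$ does not charge this line. This contradicts the uniqueness of the symmetric spectral measure [17, Theorem 2.4.3].

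So the derivative is non-zero for some $m$ and $u$. Apply (A.6) and Lemma A.4 to $\sqrt n\operatorname{Re}\hat\varphi^m_n(u)$. ∎

#### A.2.2 The lower bound and the convergence of the estimator

By Lemma A.3(i) there is $c>0$ with $\limsup\|P_{n,2cv}-P_{n,0}\|\le1/3$. An estimator cannot have error less than $c$ under both parameters at once. So the two error probabilities add up to at least $2/3-o(1)$, which proves (i).

For (ii), let $\xi^*=\xi_n(h_n)$ be the true parameter. By Lemma A.4,

$$\mathbb EM_n(\xi^*)\le C+C\sum_N(N/n)^{1/4}\le C.$$

Hence $M_n(\hat\xi_n)\le M_n(\xi^*)=O_{\mathbb P}(1)$. The first sum in $M_n$, together with compactness and identifiability, gives $\hat\xi_n\to\xi_0$ in probability.

If $\hat\xi_n\ne\xi_0$, let $N$ be the largest power of $2$ for which $\hat h=\Gamma_N^{-1}(\hat\xi_n-\xi_0)$ satisfies $|\hat h|_\infty\le1/2$. Then $|\hat h|_\infty\ge c$, and $N\to\infty$ in probability. By Lemmas A.6 and A.3(i) and compactness, there are constants $\gamma>0$ and $\eta\in(0,1/8)$ such that the following hold for large $N$:

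- $\|P_{N,\hat h}-P_{N,0}\|\ge5\gamma$;
- $\|P_{N,h}-P_{N,h'}\|\le\gamma$ for $h,h'\in[-1,1]^d$ with $|h-h'|_\infty\le2\eta$.

Suppose that $N\le n/K$, where $K$ is a large constant. Since $\|\Gamma_N^{-1}\Gamma_n\|\le K^{-1/2}$, the local coordinate of $\xi^*$ at scale $N$ is within $\eta$ of $0$. Take $\xi_1$ and $\xi_2$ with local coordinates within $\eta$ of $0$ and of $\hat h$, respectively. Then

$$P^N_{\xi^*}(E^N_{\xi_1,\xi_2})-P^N_{\hat\xi_n}(E^N_{\xi_1,\xi_2})\ge\|P^N_{\xi_1}-P^N_{\xi_2}\|-2\gamma\ge\gamma.$$

These pairs belong to both $\Xi_N(\xi^*)^2$ and $\Xi_N(\hat\xi_n)^2$, and they fill a fraction of each that is bounded below. The triangle inequality gives

$$cK^{1/4}\le M_n(\xi^*)+M_n(\hat\xi_n)\le2M_n(\xi^*).$$

Thus $\mathbb P(N\le n/K)\le CK^{-1/4}+o(1)$. If $N>n/K$, then $|\Gamma_n^{-1}(\hat\xi_n-\xi_0)|$ is bounded by a constant depending on $K$. This proves (ii). ∎

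### A.3 Proof of Theorem 2.6

We first treat the coordinates $h_1$. We then show that the data are at least as informative as the limit experiment, and finally that they are no more informative.

#### A.3.1 The Gaussian part

Let $a$ be simple, and let $\tilde N_j$ be the compensated Poisson process at site $j$ under $\xi_0$. Put

$$W_n=n^{-1/2}\sum_{j=1}^n\int a\,\mathrm d\tilde N_j,\qquad\Delta_n(a)=\mathbb E[W_n|X_1,\dots,X_n],\qquad I_n(a)=\mathbb E\Delta_n(a)^2.$$

Then $\sqrt{I_n}$ is a seminorm bounded by the $L^2(\lambda)$-norm $\|a\|$.

*Step 1: the information converges.* Let $I=\limsup I_n(a)$ and $\varepsilon>0$. The fourth moments of $\Delta_N(a)$ are bounded. So there is $K$ such that, for every $N$, some real trigonometric polynomial $\Phi$ on $\mathbb R^N$ with $|\Phi|\le K$ is within $\varepsilon$ of $\Delta_N(a)$ in $L^2$. Choose $N$ large with $|I_N(a)-I|\le\varepsilon$. Let $S_n$ be the block sum of Lemma A.4 with $N'=\lceil(1+\varepsilon)N\rceil$ and $k=\lfloor n/N'\rfloor$. Then $\mathbb ES_n^2\le I+C\varepsilon$.

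Consider the covariance of $\Phi_l$ with $\sum_j\int a\,\mathrm d\tilde N_j$. The sites in block $l$ contribute $\sqrt N(I+O(\varepsilon))$, and later sites contribute nothing. By the Mecke formula and Lemma A.1, a site at distance $i$ before the block contributes at most $CK(i\wedge N)^{1/2}i^{-\alpha}$ in absolute value. These terms add up to $o(\sqrt N)$, because $\alpha>1$. Therefore $\liminf_n\mathbb E[S_nW_n]\ge I-C\varepsilon$, and

$$\mathbb E(\Delta_n(a)-S_n)^2\le I_n(a)-I+C\varepsilon+o(1). \tag{A.11}$$

It follows that $I_n(a)\to I=:I(a)$. By Hannan's theorem $(S_n,W_n)$ is asymptotically normal. By (A.11), so is $(\Delta_n(a),W_n)$, with variances $I$ and $\|a\|^2$ and covariance $I$.

*Step 2: the likelihood expansion.* For $t\in[0,1]$ let $\mathbb P_t$ be the law of the points in the model $P_n[ta]$, and let $\mathcal L_t=\mathrm d\mathbb P_t/\mathrm d\mathbb P_0$. The explicit Poisson likelihood gives, uniformly in $t$,

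$$\log\mathcal L_t=tW_n-\tfrac12t^2\|a\|^2+o_{\mathbb P}(1),\qquad W_{n,t}:=\partial_t\log\mathcal L_t=W_n-t\|a\|^2+o_{\mathbb P}(1).$$

The sample has likelihood ratio $\ell_t=\mathbb E_0[\mathcal L_t|X_1,\dots,X_n]$ and score $\sigma_t=\partial_t\log\ell_t=\mathbb E_t[W_{n,t}|X_1,\dots,X_n]$. We claim that

$$\limsup_n\mathbb E_t\sigma_t^2\le I. \tag{A.12}$$

Fix $c<1$. For large $n$, the family $u\mapsto P_n[(t+u)a]$ arises by adding a fixed independent noise to the model with intensity $(c+ua/\sqrt n)\lambda$ at the sites $1,\dots,n$ and $c\lambda$ elsewhere. Adding noise does not increase Fisher information. Multiplying the observations of the smaller model by $c^{-1/\beta}$ turns it into $P_n[ua_c]$, where $a_c(\tau,x)=c^{-1}a(\tau,c^{1/\beta}x)$. Hence $\mathbb E_t\sigma_t^2\le I_n(a_c)$. Since $\|a_c-a\|\to0$ as $c\uparrow1$, (A.12) follows.

By Le Cam's third lemma, $(\Delta_n(a)-tI,W_{n,t})$ has under $\mathbb P_t$ the centred limit found in Step 1. Let $U$ be $\Delta_n(a)-tI$ truncated at $\pm K$. Then

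$$\mathbb E_t(\sigma_t-U)^2=\mathbb E_t\sigma_t^2-2\mathbb E_t[W_{n,t}U]+\mathbb E_tU^2.$$

By (A.12), the upper limit of this expression tends to $0$ as $K\to\infty$. So $\sigma_t-\Delta_n(a)+tI\to0$ in probability under $\mathbb P_t$, and by contiguity under $\mathbb P_0$.

To integrate in $t$, note that $\mathbb E_0\int_0^1\sigma_t^2\ell_t\,\mathrm dt\le C$. Also $\inf_t\ell_t\ge\mathbb E_0[\inf_t\mathcal L_t|X_1,\dots,X_n]$ is bounded away from zero in probability. Thus $\int_0^1\sigma_t^2\mathrm dt=O_{\mathbb P}(1)$, which provides uniform integrability in $t$. We obtain

$$\log\frac{\mathrm dP_n[a]}{\mathrm dP_{n,0}}=\Delta_n(a)-\tfrac12I(a)+o_{\mathbb P}(1). \tag{A.13}$$

*Step 3: return to the parameters.* Let $a^{(l)}$ be given by Lemma A.3(ii) with $\varepsilon=1/l$. By (A.13) and linearity, $\|P_n[a]-P_n[a']\|$ converges to the distance between $\mathcal N(0,1)$ and $\mathcal N(I(a-a')^{1/2},1)$. Hence $(h_1^\top a^{(l)})_l$ is Cauchy for the seminorm $\sqrt I$, and $I(h_1^\top a^{(l)})$ converges to a quadratic form $h_1^\top\mathcal Ih_1$.

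Replace the coordinates of $\Delta_n(a^{(l)})$ by block sums as in (A.11), with error at most $1/l$, and let $l\to\infty$ slowly with $n$. We obtain statistics $\Delta_n\to\mathcal N(0,\mathcal I)$ in law such that

$$\frac{\mathrm dP_{n,(h_1,0)}}{\mathrm dP_{n,0}}=\exp\bigl(h_1^\top\Delta_n-\tfrac12h_1^\top\mathcal Ih_1\bigr)+o_{\mathbb P}(1), \tag{A.14}$$

$$|\Delta_n(z)-\Delta_n(z')|\le\frac{\log n}{\sqrt n}\sum_{t=1}^n1\wedge|z_t-z'_t|. \tag{A.15}$$

The diagonal argument gives (A.14) for rational $h_1$, and Lemma A.3(i) extends it to all $h_1$. By Lemma A.6, $\mathcal I$ is positive definite.

#### A.3.2 Recovering the large jumps

Order the Poisson points by decreasing $|y_i|\,\|F(\tau_i)\|_\infty$, and put $v_i=y_i\dot F(\tau_i)h_2$. Let $Q_h$ be the law of the following observation: an independent $\mathcal N(\mathcal Ih_1,\mathcal I)$ vector, the points $(\tau_i,y_i)$, and the sequences $Y^{(i)}+v_i$ modulo $V(\tau_i)$. Since $\sum y_i^2<\infty$ almost surely, Lemma A.1 and Kakutani's theorem show that $Q_h\sim Q_0$, with density $\mathcal Z(h)$.

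For $k\ge m$, let $U^k$ consist of the Gaussian vector, the first $k$ points, and the windows $[-k,k]$ of the first $k$ sequences, each projected orthogonally to the corresponding window of $V(\tau_i)$. The $\sigma$-fields of the $U^k$ increase and generate the whole observation. We construct statistics $U_n^k$ whose law under $P_{n,h}$ converges to that of $U^k$ under $Q_h$, for every $h$.

The Gaussian component is $\Delta_n$. Let $X^\circ$ be built from the same points as $X$, but with profile $F$. Then $X_t-X^\circ_t$ is stable with scale $O(1/b_n)$. For $\beta_0/2<\gamma<1\wedge\beta_0$ it follows that $\mathbb E\sum_{t=1}^n1\wedge|X_t-X^\circ_t|\le Cn^{1-\gamma/\beta_0}$. By (A.15) and Lemma A.5(c),

$$\Delta_n(X)=\Delta_n(X^\circ)+o_{\mathbb P}(1)=\Delta_n(X^\varepsilon)+o_{\mathbb P}(1).$$

The first equality and (A.14) give the limit $\mathcal N(\mathcal Ih_1,\mathcal I)$. The second gives asymptotic independence from the variables in Lemma A.5(a) and (d).

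Next maximise $|X_t|$ successively $k$ times, each time deleting a neighbourhood of radius $\sqrt n$. By Lemma A.5, the $i$th maximiser is $T_i+O_{\mathbb P}(1)$. With probability tending to one, $T_i$ is the first of the $\lceil\log n\rceil$ times ending at this maximiser at which $|X_t|>\sqrt{b_n}$. Indeed $f(\tau_i)\ne0$ by (C), while the values before $T_i$ are unaffected by the point and $\mathbb P(|X_t|>\sqrt{b_n})=O(n^{-1/2})$.

On the window $[-k,k]$, fit $xF(\tau)$ to $\mathsf B^{-T_i}X$ by least squares over $x\in\mathbb R$ and $\tau\in O_n$. Here the $O_n$ are compact and their interiors increase to $O$. By (C) they can be chosen to grow so slowly that directions within $b_n^{-1/2}$ of each other have parameters $\tau\in O_n$ within $o(1)$ of each other. The true point leaves a residual of order $O_{\mathbb P}(1)$, so $\hat\tau\to\tau_i$. The independence of $\mathbf f$ and $\mathbf f'$ then gives $\hat\tau-\tau_i=O_{\mathbb P}(1/b_n)$ and $\hat x-b_ny_i=O_{\mathbb P}(1)$. By linearisation, the fitted residual is the projection of $\mathsf B^{-T_i}X-b_ny_iF(\tau_i)$ orthogonally to $V(\tau_i)$ on the window, up to $o_{\mathbb P}(1)$.

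Let $U^k_n$ consist of $\Delta_n$, the pairs $(\hat\tau,\hat x/b_n)$ and the residuals. Lemma A.5 gives the required convergence.

#### A.3.3 A lower bound for the affinity

We prove that

$$\liminf_n\mathcal A(P_{n,0},P_{n,h})\ge\mathcal A(Q_0,Q_h). \tag{A.16}$$

*Step 1: only large points feel the shape.* Give the profile $F$ to all points that are not $\varepsilon$-large. The squared cost is at most

$$C\int_{\{|y|\|F(\tau)\|_\infty\le\varepsilon\}}1\wedge y^2\,\mathrm d\lambda+o(1).$$

The integral tends to $0$ with $\varepsilon$, since $F\ne0$ a.e. By Lemma A.2 it suffices to treat the modified law and let $\varepsilon\to0$ at the end.

In the modified law, the sum $X^{\varepsilon,h}$ of the points that are not large is distributed as the process with parameter $\xi_n(h_1,0)$, conditioned on having no large point. The probability of this event tends to some $p_\varepsilon>0$. By Lemma A.5, the event agrees up to probability $o(1)$ with $E_n=\{\max_{1\le t\le n}|X_t|\le\varepsilon b_n\}$. By (A.14), the density of $(X^{\varepsilon,h}_t)_{1\le t\le n}$ with respect to $P_{n,0}$ is therefore

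$$D^h_n=p_\varepsilon^{-1}\mathbb 1_{E_n}\exp\bigl(h_1^\top\Delta_n-\tfrac12h_1^\top\mathcal Ih_1\bigr)+o_{\mathbb P}(1).$$

*Step 2: revealing blurred marks.* Replace each limiting mark $(\tau,y)$ by $(\tau+\zeta_2/(b_ny),\,y+\zeta_1/b_n)$, where $\zeta$ is uniform on a disc of radius $R$, independently for each mark. For fixed $\zeta$ this map preserves Lebesgue measure and tends to the identity. So it changes the law of the marks by $o(1)$ in total variation. The profile of a large point, multiplied by its size, becomes

$$b_nyF(\tau)+\zeta_1F(\tau)+\zeta_2F'(\tau)+y\dot F(\tau)h_2+o(1)\qquad\text{in }\ell^2.$$

By Lemma A.1 the error term can be dropped.

Revealing the $T_i$ and the marks before replacement can only decrease the affinity. We may then subtract the known term $\sum b_ny_i\mathsf B^{T_i}F(\tau_i)$. It remains to compare, for $h$ and for $0$, the laws of

$$X^{\varepsilon,h}+\sum_i\mathsf B^{T_i}\eta_i,\qquad\eta_i\sim\kappa_i^h, \tag{A.17}$$

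where $\kappa^h_i$ is the law of $\zeta_1F(\tau_i)+\zeta_2F'(\tau_i)+v_i$. By Fatou's lemma we may fix the marks.

*Step 3: factorisation.* Let the $T_i$ be sequences whose distances from one another, and from $1$ and $n$, tend to infinity. Put $\Lambda_i^h=\int\Lambda_v\,\kappa_i^h(\mathrm dv)$. We claim that, for every $K$, the density of (A.17) with respect to $P_{n,0}$ is at least

$$(D_n^h\wedge K)\prod_i(\Lambda^h_i\wedge K)(\mathsf B^{-T_i}X)-o_{\mathbb P}(1). \tag{A.18}$$

Call a uniformly bounded sequence of functions $G_n$ *insensitive at $T$* if $G_n(X+\mathsf B^Tv)-G_n(X)\to0$ in $P_{\xi_0}$-probability for each $v\in\ell^1$. This property is preserved under products. It is also preserved under approximation in probability, because $X+\mathsf B^Tv$ has density $\Lambda_v(\mathsf B^{-T}\cdot)$, whose law does not depend on $T$.

The indicator of $E_n$ is insensitive, since the limit law of $\max|X_t|/b_n$ is continuous. Bounded continuous functions of $\Delta_n$ are insensitive by (A.15). Hence so is $D_n^h\wedge K$. The factor $(\Lambda_i^h\wedge K)(\mathsf B^{-T_i}X)$ can be approximated by Lipschitz functions of a fixed window around $T_i$, so it is insensitive at $T_{i'}$ for $i'\ne i$.

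Now let a function $G_n$ of the sample be insensitive at $T_i$, and convolve the measure $G_n\,\mathrm dP_{n,0}$ with the law of $\mathsf B^{T_i}\eta_i$. The resulting density is $G_n\,\mathbb E[\Lambda_i^h(\mathsf B^{-T_i}X)|X_1,\dots,X_n]$, up to an $L^1$ error of at most

$$\int\mathbb E|G_n(X+\mathsf B^{T_i}v)-G_n(X)|\,\kappa_i^h(\mathrm dv)\to0.$$

By martingale convergence, removing the conditioning causes another $L^1$ error of $o(1)$. Starting from $D_n^h\wedge K$, convolving once for each $i$ and truncating each time proves (A.18).

*Step 4: passage to the limit.* Insert (A.18), for $h$ and for $0$, into the affinity and average over the independent uniform $T_i$. By the ergodic theorem each factor indexed by $i$ may be replaced by its expectation. Since $\Delta_n$ and $E_n$ are asymptotically independent, letting $n\to\infty$ and then $K\to\infty$ gives the lower bound

$$e^{-h_1^\top\mathcal Ih_1/8}\prod_i\mathcal A(P_{\xi_0}*\kappa^0_i,\,P_{\xi_0}*\kappa_i^h).$$

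Choose two coordinates that determine the elements of $V(\tau_i)$. They split $\mathbb R^{\mathbb Z}$ into $V(\tau_i)$ and the subspace on which both coordinates vanish. As $R\to\infty$, the law $\kappa_i^0$ becomes invariant in total variation under each fixed translation in $V(\tau_i)$. So the $i$th factor tends to the affinity between $Y^{(i)}$ and $Y^{(i)}+v_i$ modulo $V(\tau_i)$. The expectation of the resulting expression over the marks is at least $\mathcal A(Q_0,Q_h)$, because the omitted factors are at most $1$. This proves (A.16).

#### A.3.4 Conclusion

For a function $u$ bounded away from $0$ and $\infty$,

$$\int\frac{(\sqrt{\mathrm dP'}-u\sqrt{\mathrm dP})^2}{u}=\int\frac{\mathrm dP'}u+\int u\,\mathrm dP-2\mathcal A(P,P'). \tag{A.19}$$

Let $0<\varepsilon<1$. By truncating and approximating $\sqrt{\mathcal Z(h)}$ we find such a $u$, a continuous function of some $U^k$, for which (A.19) is at most $\varepsilon$ when $(P,P')=(Q_0,Q_h)$. By Section A.3.2 and (A.16), it is then at most $\varepsilon+o(1)$ for $(P_{n,0},P_{n,h})$ and $u(U_n^k)$. Since $\int u\,\mathrm dQ_0\le3$, the Cauchy–Schwarz inequality gives

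$$\limsup_n\mathbb E\Bigl|\sqrt{\mathrm dP_{n,h}/\mathrm dP_{n,0}}-u(U_n^k)\Bigr|\le\sqrt{3\varepsilon},\qquad\mathbb E\bigl|\sqrt{\mathcal Z(h)}-u(U^k)\bigr|\le\sqrt{3\varepsilon}.$$

One $k$ serves for finitely many $h$, and $U_n^k\to U^k$ in law. So the likelihood ratios converge jointly. For finite parameter sets this is equivalent to convergence in Le Cam's distance [9]. Lemma A.3(i) reduces bounded sets of $h$ to finite nets. ∎

### A.4 Proof of Theorem 3.1

We use two elementary facts.

*Sampling.* The exponential function is injective on the strip $|\operatorname{Im}z|<\pi$. So an exponential polynomial with exponents in this strip that vanishes on $t+\mathbb N$ is zero. For a solution of $\mathsf a(\mathrm d/\mathrm dt)y=0$ it suffices that it vanishes at $p$ consecutive points of this lattice, because the sampled values satisfy a recursion of order $p$. Thus linear relations between profiles are linear relations between functions.

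*No short periods.* Call $u$ a *period* if $k(\cdot+u)$ is proportional to $k$. The periods form a closed group. By coprimality, each root of $\mathsf a$ occurs in $k$ with its full multiplicity. So a period $u>0$ forces all roots to be simple and their differences to lie in $2\pi\mathrm i\mathbb Z/u$. If $p\ge2$, there is therefore no period in $(0,1]$, and $k$, $k'$ are linearly independent.

We now verify the assumptions, with constant amplitude. Conditions (A1), (A2) and (A5) are clear, and (A3) follows from Remark 2.1(iii). A variation $\dot k$ has Laplace transform $(\dot{\mathsf b}\mathsf a-\mathsf b\dot{\mathsf a})/\mathsf a^2$. If $\dot k\in\operatorname{span}\{k,k'\}$, then $\mathsf a$ divides $\mathsf b\dot{\mathsf a}$, so $\dot{\mathsf a}=0$.

If $q\le p-2$, it follows further that $\dot{\mathsf b}=(c_1+c_2z)\mathsf b$. Since $\deg\dot{\mathsf b}<q$, we get $\dot{\mathsf b}=0$. So (A4) holds with $f=k$, $\vartheta=(\mathsf a,\mathsf b)$ and no cut-off. The same choice works for $p=1$.

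Let $q=p-1\ge1$. The pairs $(\mathsf a,\sigma k)$ form an open subset of the $2p$-dimensional manifold of pairs $(\mathsf a,y)$ with $\mathsf a(\mathrm d/\mathrm dt)y=0$. Scaling and translation of $y$ act on this manifold with the independent generators $y$ and $y'$. Choose a local $(2p-2)$-dimensional slice $\vartheta\mapsto(\mathsf a_\vartheta,k_\vartheta)$ transversal to the orbits, and put $f_\vartheta(t)=k_\vartheta(t-1)$. Then $\sigma k=\rho f_\vartheta(\cdot+s)$ defines local coordinates $(\rho,s,\vartheta)$ near $s=1$. The kernel is a translate of $\rho f_\vartheta\mathbb 1_{(s,\infty)}$, and transversality gives (A4).

For $p\ge2$, the two facts give (C) with $m=p$. For $q=p-1\ge1$ they also give (B). Here we use that $k(0)k(1)\ne0$, and that $\mathbf f(t+1)$ is a fixed linear function of $\mathbf f(t)$.

In the coordinates just constructed, $\mathsf a$ depends only on $\vartheta$ and has a surjective derivative. The polynomial $\mathsf b$ depends only on $(s,\vartheta)$, and $\partial_s\mathsf b\neq0$ because $k'$ is not a multiple of $k$. Finally $\partial_\rho\sigma\ne0$. The rates in the table now follow from Theorem 2.5, once identifiability is known.

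The law of $(X_t)_{t\in\mathbb Z}$ determines $\beta$ and the Lévy measure on $\mathbb R^{\mathbb Z}\setminus\{0\}$. Restrict this measure to the sequences whose first non-zero entry has index $0$. Its support is the cone $\{x(k(\tau+j))_{j\ge0}:x\in\mathbb R,\ \tau\in[0,1]\}$. If $\tilde k$ gives the same cone, the sampling fact shows that $\tilde k$ is proportional to $k(\cdot+u)$ for some $u\in[0,1]$.

Suppose that $p\ge2$ and $u>0$. Then for all small $\varepsilon>0$ the profile of $k$ at $1+\varepsilon$ lies in the cone, so $k$ has a period in $(0,1+\varepsilon]$. This is impossible, since the periods form a closed set that avoids $(0,1]$. Hence $\tilde k$ is proportional to $k$, which is automatic when $p=1$. As the polynomials are monic and coprime, they agree, and then so do the scales.

It remains to choose the coordinates from the data. Cover the compact parameter set by the interiors of finitely many compact coordinate patches. The minimiser of the first sum in $M_n$ does not depend on coordinates and is consistent. Select the patch in which it lies farthest from the complement, and compute $\hat\xi_n$ there. With probability tending to one the true parameter is interior to the selected patch. Since there are finitely many patches, Theorem 2.5(ii) applies. ∎
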